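\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\mathbb{L}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}

\title{A short proof that local digital algorithms for the integrated mean curvature are biased}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let an $r$-regular set in $\R^d$, $d\geq 3$, be observed on a randomly translated lattice. Svane proved that its integrated mean curvature has no asymptotically unbiased estimator given by a sum of configuration counts with homogeneous weights. We give a short proof based on the classical Steiner formula. It treats all dimensions, lattices and configuration sizes at once, and it shows that there is always an ellipsoid among the counterexamples.

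\medskip\noindent
\textbf{Keywords:} Local algorithm, configuration counts, mean curvature, ellipsoids, Steiner formula

\noindent
\textbf{Mathematics Subject Classification:} 94A08, 52A39, 60D05
\end{abstract}

\section{Introduction}
A binary image of a compact set $X\subseteq\R^d$ records which points of a lattice belong to $X$. A fast way to estimate an intrinsic volume $V_i(X)$ from the image is to slide a small window across it, count how often each black and white pattern appears, and form a weighted sum of the counts. Such an estimator is called local. When the lattice is translated at random, one would like the mean estimate to approach $V_i(X)$ as the resolution increases. This note concerns $V_{d-2}$, which is the integrated mean curvature up to a constant factor.

In the plane, $V_{d-2}$ is the Euler characteristic, and by work of Pavlidis \cite{pavlidis} it can be recovered locally if $X$ is $r$-regular. Kampf \cite{kampf} showed that local estimation of $V_{d-2}$ fails for finite unions of polytopes. Svane \cite[Theorem 1.1]{svane} then proved that for $d\geq 3$ and $2\times\dots\times 2$ windows it fails even for $r$-regular sets. Her proof first extends a formula of Kiderlen and Rataj \cite{KR} for hit-or-miss transforms to second order. It then evaluates this formula on four test bodies for each class of configurations in $\R^3$, and reaches higher dimensions by an induction over the faces of boxes. The extension to larger windows and general lattices in \cite[Theorem 1.4]{multigrid} relies on the same second order formula.

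We prove Svane's theorem, together with this extension, in the following form.

\begin{theorem}\label{main}
Let $d\geq 3$ and $r>0$. For every local estimator for $V_{d-2}$ with homogeneous weights, based on any lattice and any finite window, there is an $r$-regular ellipsoid for which the estimator is not asymptotically unbiased.
\end{theorem}

The reason for using ellipsoids is that a linear map turns them into balls, so that no asymptotic formula for general $r$-regular sets is needed. Unbiasedness becomes an identity in the linear map. The identity survives when the map degenerates to rank two, and it then expresses the area $\pi\sqrt{1+t^2}$ of an ellipse by finitely many affine functions of $t$, which is impossible. We never have to classify configurations or compute their contributions.

The two lemmas we use are known, and we include their short proofs. H\"orrmann and Svane \cite[Section 3]{HS} combined inclusion--exclusion with a passage to convex hulls in their study of local estimators for Boolean models, for which they also obtain a non-existence theorem. Csik\'os \cite{csikos} used the same two steps for Boolean expressions of large balls. The estimate for the convex hull is contained in the work of Kampf and Kiderlen \cite{KK}. Our last step is in the spirit of Tajine and Daurat \cite{TD}, who showed that a local length estimator is biased for line segments of almost every slope. What this note adds is the reduction, by means of ellipsoids and their degeneration, to a statement about areas of plane polygons.

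Section~\ref{local} fixes the setting and writes the mean of a local estimator in terms of volumes of dilations. Section~\ref{balls} treats dilations of a ball. Theorem~\ref{main} is proved in Section~\ref{nonex}.

\section{Local estimators in the design based setting}\label{local}
We write $\oplus$ for the Minkowski sum, $B$ for the closed unit ball in $\R^d$, and $\kappa_i$ for the volume of the unit ball in $\R^i$. Lebesgue measure on $\R^d$ is denoted by $V_d$.

A compact set $X$ is \emph{$r$-regular} if each of its boundary points lies in two closed balls of radius $r$, one contained in $X$ and the other with interior disjoint from $X$. An ellipsoid has a compact smooth boundary and is therefore $\rho$-regular for some $\rho>0$. Hence all its sufficiently large dilates are $r$-regular.

Fix a lattice $\La\subseteq\R^d$ and a finite \emph{window} $C_0\subseteq\La$. The subsets of $C_0$ are called \emph{configurations}. In \cite{svane}, $\La$ is a fixed rotation of $\mathbb{Z}^d$ and $C_0$ is the vertex set of a lattice cube. Let $c$ be uniformly distributed in a fundamental cell of $\La$. A compact set $X$ is observed on $a(\La+c)$, where $a>0$, and the configuration seen at a point $x$ is
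\[
\xi_a(x)=\{y\in C_0\mid x+ay\in X\}.
\]
A \emph{local estimator for $V_{d-2}$ with homogeneous weights} assigns the weight $a^{d-2}w(\xi)$ to each occurrence of the configuration $\xi$. Thus it has the form
\begin{equation}\label{est}
\hat V_a(X)=a^{d-2}\sum_{x\in a(\La+c)}w(\xi_a(x)).
\end{equation}
The real numbers $w(\xi)$ are arbitrary, except that $w(\emptyset)=0$ is needed for the sum to be finite. The estimator is \emph{asymptotically unbiased} for $X$ if $E\hat V_a(X)\to V_{d-2}(X)$ as $a\to0$.

\begin{lemma}\label{mean}
For every estimator of the form \eqref{est} there are non-empty finite sets $S_1,\dots,S_m\subseteq\R^d$ and real numbers $\beta_1,\dots,\beta_m$ such that for all compact $X$ and all $a>0$,
\[
a^2E\hat V_a(X)=\sum_{j=1}^m\beta_jV_d(X\oplus aS_j).
\]
\end{lemma}

\begin{proof}
Any real function of $\xi\subseteq C_0$ is a multilinear polynomial in the indicators $\mathbf 1_{\{y\notin\xi\}}$, $y\in C_0$. Hence $w(\xi)=\sum_{S\subseteq C_0}\gamma_S\mathbf 1_{\{\xi\cap S=\emptyset\}}$ for some constants $\gamma_S$. Subtracting $0=w(\emptyset)=\sum_S\gamma_S$ gives
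\[
w(\xi)=-\sum_{\emptyset\neq S\subseteq C_0}\gamma_S\mathbf 1_{\{\xi\cap S\neq\emptyset\}}.
\]
Now $\xi_a(x)$ meets $S$ exactly when $x\in X\oplus a(-S)$. The mean number of points of $a(\La+c)$ in this set is its volume divided by $a^d\det\La$, where $\det\La$ is the volume of a fundamental cell. So we may take the sets $-S$ with the coefficients $-\gamma_S/\det\La$.
\end{proof}

\section{Dilations of a ball}\label{balls}
We recall some classical facts, see \cite[Chapter 4]{schneider}. The intrinsic volumes of a non-empty compact convex set $K\subseteq\R^d$ are determined by the Steiner formula. We state it in two forms, which are equivalent by scaling: for $a>0$,
\begin{equation}\label{steiner}
V_d(K\oplus aB)=\sum_{i=0}^d a^{d-i}\kappa_{d-i}V_i(K),\qquad
V_d(B\oplus aK)=\sum_{i=0}^d a^{i}\kappa_{d-i}V_i(K).
\end{equation}
For a smooth convex body, $2\pi V_{d-2}(K)$ is the integral over $\partial K$ of the sum of the principal curvatures, so the normalization agrees with \cite{svane}. The functional $V_2$ is homogeneous of degree two and continuous in the Hausdorff metric, and $V_2(K)$ is the area of $K$ whenever $K$ lies in a two-dimensional plane.

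The next lemma allows us to use the Steiner formula for finite sets, up to second order. It can be found in \cite{KK} and \cite[Proposition 1]{csikos}, and the proof below is a variant of the nearest point argument in the latter.

\begin{lemma}\label{hull}
Let $S\subseteq\R^d$, $d\geq2$, be finite and non-empty, and let $P=\conv S$. Then, as $a\to0$,
\[
V_d(B\oplus aS)=V_d(B\oplus aP)+O(a^3).
\]
\end{lemma}

\begin{proof}
Clearly $B\oplus aS\subseteq B\oplus aP$. Let $x$ belong to the second set but not to the first, and let $p$ be the point of $aP$ nearest to $x$. Then $|x-p|\leq1$, so $p\notin aS$. Write $p$ as a convex combination, with positive coefficients, of points of $aS$. At least two distinct points $as$ and $as'$ occur. The point $p+\varepsilon(as-p)$ lies in $aP$ for small $\varepsilon$ of either sign, so $x-p$ is orthogonal to $as-p$ by the choice of $p$. In the same way it is orthogonal to $as'-p$, and hence to $u=(s-s')/|s-s'|$.

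Let $\delta$ be the diameter of $P$. The vector $y=x-as=(x-p)+(p-as)$ then satisfies
\[
1<|y|^2\leq1+a^2\delta^2,\qquad|\langle y,u\rangle|\leq a\delta.
\]
These conditions confine $|y|$ to an interval of length $O(a^2)$ starting at $1$, and $y/|y|$ to an equatorial zone of the unit sphere of measure $O(a)$. By polar coordinates, they define a set of volume $O(a^3)$. Since there are only finitely many pairs $s,s'$, the lemma follows.
\end{proof}

\section{Non-existence of unbiased estimators for ellipsoids}\label{nonex}
Fix an estimator of the form \eqref{est}, take $S_j$ and $\beta_j$ from Lemma~\ref{mean}, and put $P_j=\conv S_j$. We first turn unbiasedness into an identity that no longer involves the resolution.

\begin{proposition}\label{prop}
If the estimator is asymptotically unbiased for all $r$-regular ellipsoids, then every linear map $M\colon\R^d\to\R^d$ satisfies
\begin{equation}\label{identity}
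\sum_{j=1}^m\beta_jV_2(MP_j)=\frac1\pi V_2(MB).
\end{equation}
\end{proposition}

\begin{proof}
Both sides are continuous in $M$, so we may assume that $M$ is invertible. Both are homogeneous of degree two, so after scaling $M$ we may also assume that the ellipsoid $X=M^{-1}B$ is $r$-regular. For every compact set $K$,
\begin{equation}\label{affine}
V_d(X\oplus aK)=|\det M|^{-1}V_d(B\oplus aMK).
\end{equation}
Put $\lambda=\kappa_{d-2}|\det M|^{-1}$. Taking $K=B$ in \eqref{affine} and comparing the coefficients of $a^2$ by means of \eqref{steiner}, we get
\begin{equation}\label{true}
\pi V_{d-2}(X)=\lambda V_2(MB).
\end{equation}
Taking $K=S_j$ instead, and using Lemma~\ref{mean}, Lemma~\ref{hull} for the sets $MS_j$, and \eqref{steiner}, we get
\[
a^2E\hat V_a(X)=b_0+b_1a+a^2\lambda\sum_{j=1}^m\beta_jV_2(MP_j)+O(a^3)
\]
with $b_0$ and $b_1$ independent of $a$. By assumption, the left hand side is $a^2V_{d-2}(X)+o(a^2)$. Hence $b_0=b_1=0$ and $V_{d-2}(X)=\lambda\sum_j\beta_jV_2(MP_j)$. Together with \eqref{true}, this gives \eqref{identity}.
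\end{proof}

It remains to see that \eqref{identity} fails for some map of rank two.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose the estimator is asymptotically unbiased for all $r$-regular ellipsoids. Identify $\R^2$ with the first coordinate plane in $\R^d$. Since $d\geq3$, we may apply Proposition~\ref{prop} to the maps
\[
M_t(x_1,\dots,x_d)=(x_1,\,x_2+tx_3),\qquad t\in\R.
\]
The set $M_tB$ is an ellipse with semi-axes $1$ and $\sqrt{1+t^2}$, so
\begin{equation}\label{absurd}
\sum_{j=1}^m\beta_j\area(M_tP_j)=\sqrt{1+t^2}\qquad\text{for all }t\in\R.
\end{equation}

For given $t$ and $j$, the polygon $M_tP_j$ either has area zero or has vertices $M_tp_1,\dots,M_tp_k$, listed counterclockwise, for some distinct $p_1,\dots,p_k\in S_j$. In the second case, with $p_{k+1}=p_1$,
\[
\area(M_tP_j)=\frac12\sum_{i=1}^k\det(M_tp_i,M_tp_{i+1}).
\]
For a fixed list $p_1,\dots,p_k$ the right hand side is an affine function of $t$, because $t$ enters only one row of each determinant. The list may depend on $t$, but there are only finitely many lists. Thus there is a finite family of affine functions such that, at every $t$, the left hand side of \eqref{absurd} agrees with one of them. Each of them agrees with the strictly convex function $\sqrt{1+t^2}$ at no more than two points. So the equality in \eqref{absurd} holds for only finitely many $t$, a contradiction.
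\end{proof}

The assumption $d\geq3$ was used only to define $M_t$. For $d=2$, both sides of \eqref{identity} are constant multiples of $|\det M|$, and the identity reduces to the single equation $\sum_j\beta_j\area(P_j)=1$. This is consistent with the existence of a local estimator for the Euler characteristic in the plane.

\end{document}
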